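# Scheme-independent bounds on the Higgs self-couplings from the absence of the Higgsonium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which values of the Higgs self-couplings are compatible with the absence of a Higgs-Higgs bound state (Higgsonium). Earlier answers rely on a unitarization scheme or a potential model. Here we use only crossing symmetry, fixed-$t$ dispersion relations and unitarity. We prove that all higher partial waves act attractively on the S-wave up to $s=8m_H^2$, and deduce a closed-form family of joint bounds on the on-shell trilinear and quartic couplings $d_3$ and $d_4$, in units of their Standard Model values. For instance, the absence of a Higgsonium requires $d_4\ge 3.89\,d_3^2-486$, whatever the higher self-interactions and heavier states may be. For $d_4\le240$ this gives $|d_3|<13.7$, less than half of the rigorous bootstrap limit on $d_3$ alone. Conversely, under an explicit smallness assumption on the higher waves, we show that a molecular Higgsonium cannot form for $|d_3|\le 6.5$ and $d_4\ge d_3^2$.

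## 1 Introduction

The scalar potential is the least tested part of the Standard Model (SM). Its minimum $v$ and its curvature $m_H^2$ are known, but the trilinear and quartic couplings are only loosely constrained. In SM units, CMS found $-1.24<d_3<6.49$ [1] (see Ref. [2] for a later combination), and ATLAS found $-230<d_4<240$ at $d_3=1$ [3]. On the theoretical side, a quartic potential has its global minimum at $v$ if $d_4\ge d_3^2$ [4]. Tree-level unitarity gives further limits [5], but these mark the end of perturbation theory and do not exclude a strongly coupled Higgs.

At strong coupling two Higgs bosons may bind. This possibility was examined by Cahn and Suzuki [6], and later with the Bethe-Salpeter equation [7] and effective field theory [8]. The work closest to ours is that of Shastry and Giacosa [9]. They unitarized the tree-level amplitude in the on-shell and $N/D$ schemes, found that binding in a stable vacuum needs $d_3\gtrsim10$, and proposed to use the absence of a Higgsonium as a constraint. In the on-shell scheme it reads

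$$d_4>5d_3^2-\frac{64\pi v^2}{\sqrt3\,m_H^2}\simeq5d_3^2-450 .\tag{1}$$

Neither scheme is crossing symmetric or has a controlled error. At $d_3=0$, Eq. (1) and the first $N/D$ iteration differ by a factor of two. A recent potential model, developed for glueballs and also applied to the Higgs, depends instead on a smearing radius [10].

Bounds that need no scheme go back to Łukaszuk and Martin [11]. Lopez and Mennessier [12] sharpened them using the Roy equations [13], and Guerrieri and Sever [14] recast that method as the dual S-matrix bootstrap. The quartic coupling has been bounded in this way for vanishing trilinear coupling, most tightly in Ref. [15]. The trilinear coupling has been bounded numerically with the quartic one left free [16–18]. The rigorous limit of Ref. [17] lies in the range $g=(50\pm7)m_H$, that is, above $d_3=28$. We know of no joint bound, which is what a replacement for Eq. (1) requires.

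In the present work we derive such a bound. The smearing of a Roy equation against a weight is taken from Refs. [12,14]. Its difficult step is a sign condition on infinitely many partial waves, which Refs. [14,15,17] treat with computer assistance. We prove the condition analytically, for every spin and every non-negative weight supported on $4m_H^2\le s\le8m_H^2$. Related inequalities below threshold were obtained in Ref. [19].

Section 2 defines the couplings and the amplitude, and Sec. 3 contains the derivations. The results are discussed in Sec. 4 and summarized in Sec. 5. Two appendices hold the technical proofs.

## 2 The Higgs potential

### 2.1 General considerations

Around its minimum the potential is

$$V=V(v)+\frac{m_H^2}{2}h^2+\frac g{3!}h^3+\frac\lambda{4!}h^4+\dots,\qquad g=d_3\frac{3m_H^2}{v},\quad\lambda=d_4\frac{3m_H^2}{v^2}.\tag{2}$$

We take $m_H=125$ GeV and $v=246$ GeV, so that $3m_H^2/v^2=0.77459$, and from now on use units $m_H=1$.

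At strong coupling, Lagrangian parameters depend on the renormalization prescription. We therefore define $g$ and $\lambda$ through the exact $HH\to HH$ amplitude:

$$\mathcal M(s,t)=\frac{g^2}{1-s}+\frac{g^2}{1-t}+\frac{g^2}{1-u}+R(s,t),\qquad R\left(\tfrac43,\tfrac43\right)=-\lambda .\tag{3}$$

At tree level $R=-\lambda$, and these are the couplings of Eq. (2). A Higgsonium is a pole of $R$ at or below the threshold $s=4$.

As in Ref. [9], the Higgs is treated as stable and lighter particles are neglected. The amplitude is then assumed to have the standard properties for the lightest particle of a local field theory [17,20]:

1. It is real analytic and symmetric in $s,t,u$.
2. Apart from Higgsonium poles, $R$ obeys a twice-subtracted dispersion relation at fixed $-4<t<4$, with cuts starting at $s=4$ and $u=4$. Its absorptive part is given by its convergent partial-wave series.
3. The partial waves, $\mathcal M=\sum_{\ell\ \rm even}(2\ell+1)A_\ell(s)P_\ell(\cos\theta)$, satisfy for $s>4$

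$$|S_\ell|\le1,\qquad S_\ell=1+2i\rho A_\ell,\qquad\rho(s)=\frac1{32\pi}\sqrt{\frac{s-4}{s}} .\tag{4}$$

Higher self-interactions, derivative couplings, heavy states and inelastic channels above threshold are arbitrary.

### 2.2 Higgs-Higgs scattering

Suppose that there is no Higgsonium. We write $R(s,t)-R(\frac43,t)$ with the dispersion relation at fixed $t$, and $R(t,\frac43)-R(\frac43,\frac43)$ with the one at fixed momentum transfer $\frac43$. By crossing, their sum gives [13,14]

$$R(s,t)=-\lambda+\frac1\pi\int_4^\infty dx\sum_{\ell\ \rm even}(2\ell+1)\,{\rm Im}A_\ell(x)\,\big[\alpha P_\ell(z)+\beta P_\ell(z_0)\big].\tag{5}$$

Here $z=1+\frac{2t}{x-4}$, $z_0=1+\frac{8/3}{x-4}$, and

$$\alpha=\frac1{x-s}+\frac1{x-u}-\frac1{x-\frac43}-\frac1{x+t-\frac83},\qquad\beta=\frac1{x-t}+\frac1{x+t-\frac83}-\frac2{x-\frac43}.\tag{6}$$

The apparent pole at $x=\frac83-t$ cancels, since $z=-z_0$ there.

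By $t\leftrightarrow u$ symmetry, the S-wave is the average of $\mathcal M$ over $(4-s)/2\le t\le0$. Let $K_\ell(s,x)$ be the same average of the bracket in Eq. (5). For $s\le8$ we have $t\ge-2$, so the series is dominated by the one at $t=2$ and can be averaged term by term. The result is the Roy equation

$${\rm Re}A_0(s)=-\lambda+g^2B(s)+\frac1\pi\,{\rm P}\!\int_4^\infty dx\,K_0(s,x)\,{\rm Im}A_0(x)+\Delta(s).\tag{7}$$

The first two terms form the tree-level S-wave, with the decreasing function

$$B(s)=\frac{2\ln(s-3)}{s-4}-\frac1{s-1}.\tag{8}$$

The S-wave kernel is

$$K_0(s,x)=\frac1{x-s}-U(s,x),\qquad U(s,x)=\frac3{x-\frac43}-2\int_0^1\frac{dy}{x+y(s-4)},\tag{9}$$

and the higher waves enter through

$$\Delta(s)=\frac1\pi\sum_{\ell=2,4,\dots}(2\ell+1)\int_4^\infty dx\,K_\ell(s,x)\,{\rm Im}A_\ell(x).\tag{10}$$

If scalar Higgsonia are present, with poles $G_b^2/(M_b^2-s)$ and their crossed images, the term $\sum_bG_b^2K_0(s,M_b^2)$ is added to the right-hand side of Eq. (7).

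## 3 Unitarity

### 3.1 General considerations

A unitarization scheme approximates the unknown terms of Eq. (7). We bound them instead, using three facts.

The first is the main technical result of this work, proved in Appendix A:

$$K_\ell(s,x)\ge0\qquad\text{for all even }\ell\ge2,\quad x>4,\quad4\le s\le8 .\tag{11}$$

Since ${\rm Im}A_\ell\ge0$, it follows that $\Delta(s)\ge0$ in this range.

Second, $K_0(s,x)>0$ for $x>s$. Indeed, $K_0$ is an average of $\frac1{x-s}+\frac1{x-t}+\frac1{x-u}-\frac3{x-4/3}$, which is positive by convexity because $s+t+u=4$.

Third, Eq. (4) confines $A_0$ to the disk with center $i/2\rho$ and radius $1/2\rho$. Hence, for real $w$ and $\kappa$,

$$w\,{\rm Re}A_0-\kappa\,{\rm Im}A_0\le\frac{\sqrt{w^2+\kappa^2}-\kappa}{2\rho}.\tag{12}$$

### 3.2 A sufficient condition for binding

Assume again that there is no Higgsonium. Fix $0<L\le4$ and average Eq. (7) with the normalized weight

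$$w(s)=\frac8{\pi L^2}\sqrt{(s-4)(4+L-s)},\qquad4\le s\le4+L .\tag{13}$$

The integrations over $s$ and $x$ may be exchanged, because $w$ is bounded and ${\rm Im}A_0\le1/\rho$ is locally $p$-integrable for $p<2$. The contributions of $\Delta$ and of the region $x>4+L$ are non-negative, so we drop them.

In the remaining region put $x=4+L\eta^2$ with $0<\eta<1$. The Hilbert transform of the semicircle and Jensen's inequality give

$${\rm P}\!\int\frac{w(s)\,ds}{x-s}=-\frac4L(1-2\eta^2),\qquad\int w(s)U(s,x)\,ds\le\nu(x)\equiv\frac3{x-\frac43}-\frac2{x+L/4}.\tag{14}$$

With $b(L)=\int wB\,ds$ and $\pi\kappa=-\frac4L(1-2\eta^2)-\nu$, we obtain

$$b(L)\,g^2-\lambda\le\int_4^{4+L}dx\,\big[w\,{\rm Re}A_0-\kappa\,{\rm Im}A_0\big]\le\int_4^{4+L}dx\,\frac{\sqrt{w^2+\kappa^2}-\kappa}{2\rho}.\tag{15}$$

The right-hand side no longer depends on the amplitude. Appendix B evaluates $b(L)$ and bounds the last integral by an elementary function $C(L)$. Thus, *if there is no Higgsonium, then*

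$$\boxed{\;\lambda\ \ge\ b(L)\,g^2-C(L)\qquad\text{for every }0<L\le4,\;}\tag{16}$$

where

$$b(L)=\frac{16}L\left[\ln\frac{r+1}2-\frac{r-1}{2(r+1)}\right]-\frac4{(\sqrt3+\sqrt{3+L})^2},\tag{17}$$

$$C(L)=\frac{64}{L^{3/2}}\Big\{(L-2)\sqrt{4+L}+2(L+1)\Omega+L\nu_0\big[(L+2)\Omega-2\sqrt{4+L}\big]\Big\},\tag{18}$$

with

$$r=\sqrt{1+L},\qquad\Omega=\frac4{\sqrt L}\,{\rm arsinh}\frac{\sqrt L}2,\qquad\nu_0=\nu(4)=\frac98-\frac8{16+L}.$$

Couplings that violate Eq. (16) force a Higgsonium. If all such states are scalars with $M_b^2>\frac43$, keeping their poles in the same derivation also bounds their residues from below:

$$\sum_bG_b^2\left[\frac4L+\frac3{M_b^2-\frac43}\right]\ge b(L)g^2-\lambda-C(L).\tag{19}$$

### 3.3 A necessary condition for binding

A converse needs more input, since a weakly coupled elementary scalar lighter than $2m_H$ produces a pole even at SM couplings. We distinguish a molecule by its phase shift. By Levinson's theorem, a dynamically generated S-wave state makes $\delta_0$ fall from $\pi$. For a small binding momentum $\gamma$ and an effective range $r_e>0$, the phase passes $\pi/2$ at the squared momentum $k^2\simeq2\gamma/r_e$.

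Accordingly, we call the Higgsonium *molecular* if two conditions hold:

- All Higgsonium poles are scalar, with $M_b^2>\frac43$.
- The phase falls through $\pi/2$ at some $s_1\in(4,8]$. Precisely, $A_0$ is smooth near $s_1$, $S_0(s_1)=-1$, and ${\rm Re}A_0'(s_1)\ge0$.

Write ${\rm Im}A_0=1/\rho-D$. Unitarity gives $D\ge0$, so $D$ has a double zero at $s_1$. Equation (7) becomes

$${\rm Re}A_0=-\lambda+g^2B+\Delta+\Phi-\frac1\pi\,{\rm P}\!\int_4^\infty dx\,K_0D+\sum_bG_b^2K_0(s,M_b^2),\tag{20}$$

where

$$\Phi(s)=32\Big[{\rm Re}\,j(s)+2\int_0^1dy\,j\big(y(4-s)\big)-3j(\tfrac43)\Big],\qquad j(s)=\int_4^\infty\frac{s\,dx}{\sqrt{x(x-4)}\,(x-s)}.\tag{21}$$

One has $j(s)=2\sqrt{s/(4-s)}\arcsin(\sqrt s/2)$ for $0\le s<4$. Above threshold, ${\rm Re}\,j(4\cosh^2\chi)=-2\chi\coth\chi$ is decreasing. For $-4\le t\le0$, $j'(t)\ge1/(4-t)\ge\frac18$. Therefore, on $(4,8]$,

$$\Phi'(s)\le-4,\qquad\Phi(s)\le-32\left(2+3\sqrt2\arcsin\tfrac1{\sqrt3}\right)<-147.5 .\tag{22}$$

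Now apply $1+c\,\partial_s$ to Eq. (20) at $s=s_1$. The kernel becomes $F(x)=K_0+c\,\partial_sK_0$, with

$$(s_1-x)^2F(x)=c\big[1-(s_1-x)^2\partial_sU\big]-(s_1-x)-(s_1-x)^2U .\tag{23}$$

For $x>\frac43$, both $U$ and $\partial_sU$ are positive and decreasing in $x$, and $\partial_sU<1/x^2$. The square bracket is thus positive at $x=4$, and we can choose $c>0$ such that $F(4)=0$.

The right-hand side of Eq. (23) increases on $(\frac43,s_1)$. For $x>s_1$, both $K_0$ and $\partial_sK_0$ are positive. Hence $F\le0$ at the poles and $F\ge0$ on the cut, so the last two terms of Eq. (20) contribute non-positively. The double zero of $D$ makes the integral converge.

The left-hand side gives $c\,{\rm Re}A_0'(s_1)\ge0$. Using $B+cB'\le B(4)=\frac53$ and Eq. (22), we conclude that *a molecular Higgsonium requires*

$$\tfrac53g^2-\lambda+\Delta(s_1)+c\,[\Delta'(s_1)-4]>147.5 .\tag{24}$$

This is a crossing-symmetric relative of Wigner's limit on a falling phase shift [21] and of the effective-range sum rules of pion physics [22].

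## 4 Results and Discussion

Table 1 lists four members of the family (16), rounded in the safe direction. All of them hold simultaneously.

| $L$ | $b(L)$ | $C(L)$ | No Higgsonium requires |
|---|---|---|---|
| 4 | 0.9522 | 300.5 | $d_4\ge2.85\,d_3^2-388$ |
| 2 | 1.1694 | 331.5 | $d_4\ge3.50\,d_3^2-428$ |
| 5/4 | 1.2982 | 375.9 | $d_4\ge3.89\,d_3^2-486$ |
| 1/2 | 1.4833 | 526.9 | $d_4\ge4.44\,d_3^2-681$ |

*Table 1. Bounds obtained from Eqs. (16)–(18).*

For $|d_3|\ge13$ the third line is stronger than $d_4\ge d_3^2$. The absence of a Higgsonium therefore excludes couplings that the global-minimum condition allows. Reference [9] observed this within two schemes, and it now follows from assumptions 1–3 alone.

The table also gives

$$|d_3|<11.1\quad\text{for }d_4\le1,\qquad\qquad|d_3|<13.7\quad\text{for }d_4\le240 .\tag{25}$$

The rigorous bootstrap limit, which assumes the same spectrum but leaves $d_4$ free, lies above 28 [17]. For quartic couplings of the size probed at the LHC, Eq. (25) improves on it by more than a factor of two in $d_3$, or four in the residue $g^2$.

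The case $g=0$ shows how much is lost in the derivation. There Eq. (16) gives $-\lambda/32\pi<2.99$. Pole-free amplitudes reaching 2.66 have been constructed numerically [16], and the best computer-certified bound is 2.706 [15]. Our closed form does not improve that single point, but it is within 13% of the optimum.

The schemes of Ref. [9] can be tested at the same point. They put the onset of binding at $-\lambda/32\pi=2\sqrt3\simeq3.46$ (on-shell) and $\sqrt3\simeq1.73$ (first $N/D$ iteration). Read as statements about the couplings of Eq. (3), the former admits impossible values and the latter excludes possible ones.

Our bound is stronger than Eq. (1) for $|d_3|\le5.3$. At larger $|d_3|$ it excludes less than that estimate: on the line $d_4=d_3^2$ it forces binding from $|d_3|=13$ on, whereas Eq. (1) suggests 10.6. We do not claim that Eq. (16) is optimal. Exact agreement should not be expected either, since the parameters in Eq. (1) match those of Eq. (3) only at tree level.

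We turn to the converse. Suppose that the higher waves satisfy

$$\Delta(s_1)\le16,\qquad\Delta'(s_1)\le4 .\tag{26}$$

Equation (24) then requires $5d_3^2-d_4>169.7$. For $|d_3|\le6.5$ and $d_4\ge d_3^2$, the left-hand side is at most 169. A molecular Higgsonium is thus excluded in this whole region, which contains the SM and the CMS interval for $d_3$. No approximation is made for the S-wave.

Condition (26) is an assumption, and we only estimate how mild it is. At threshold, $K_2(4,x)=32/[3x(x-4)^2]$ and $0<\partial_sK_2<\frac34K_2$. At lowest order ${\rm Im}A_2=\rho A_2^2$, with $A_2=\frac{4g^2}{x-4}Q_2\big(1+\frac2{x-4}\big)$. Using $Q_2(z)\le2/[15z(z^2-1)]$ and $\sqrt{x-4}/x^{3/2}\le1/(6\sqrt3)$, the one-loop D-wave term obeys

$$\Delta_{\ell=2}(4)\le\frac{4\,(3-4\ln2)}{135\pi^2\cdot6\sqrt3}\,g^4<0.7\qquad(|d_3|\le6.5).\tag{27}$$

Both this value and its slope lie well inside Eq. (26). The main bound, Eq. (16), needs no such assumption.

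## 5 Summary and Conclusions

We have replaced the scheme-dependent exclusion curves for the Higgs self-couplings by the inequality (16), which follows from crossing, analyticity and unitarity. It rests on the positivity of all higher-wave Roy kernels up to $s=8m_H^2$. A Higgsonium must exist if $d_4<3.89\,d_3^2-486$, irrespective of the rest of the potential. In the opposite direction, a molecular Higgsonium with $|d_3|\le6.5$ and $d_4\ge d_3^2$ would need higher partial waves large enough to violate Eq. (26).

The bound applies to any stable scalar that is the lightest particle of its theory. For the physical Higgs, the $WW$, $ZZ$ and light-fermion cuts below threshold remain to be included. Sign-changing weights may tighten the bound, but would require more information on the kernels than Eq. (11).

## Appendix A: Positivity of the higher-wave kernels

At $s=4$, Eq. (11) is immediate, since $\alpha+\beta>0$, $\beta>0$ and $P_\ell(z_0)\ge P_\ell(z)=1$. For $s>4$ set

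$$x-4=\tfrac43q,\qquad s-4=\tfrac43\sigma,\qquad t=-\tfrac43\tau,\qquad T=\sigma/2\le\tfrac32 .$$

Then $z=1-2\tau/q$ and $z_0=1+2/q$. Dropping a common factor $\frac34$,

$$\alpha=\frac1{q-\sigma}+\frac1{q+3+\sigma-\tau}-\frac1{q+2}-\frac1{q+1-\tau},\qquad\beta=\frac{2(1+\tau)^2}{(q+2)(q+3+\tau)(q+1-\tau)}.\tag{A1}$$

With $P=P_\ell(z)$ and $P_*=P_\ell(z_0)$, we must show that

$$J=\int_0^T(\alpha P+\beta P_*)\,d\tau\ge0 .$$

For $\tau<q+1$, $\beta$ is positive and convex, and $-\alpha'=(q+1-\tau)^{-2}-(q+3+\sigma-\tau)^{-2}$ is positive and increasing. Direct substitution gives

$$\alpha=\frac{2q+3-\tau}{q-2\tau}\,\beta\qquad\text{when }\sigma=2\tau .\tag{A2}$$

For even $\ell\ge2$ we use $\int_0^1P_\ell\,dz=0$ and, on $[-1,1]$, the bounds $|P_\ell'|\le\ell(\ell+1)/2$ and $-\frac12\le P_\ell\le1$. The lower bound holds because the interior maxima of $|P_\ell|$ grow towards the endpoints, while the outermost one decreases with $\ell$ [23].

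**A bound on partial integrals.** Let $I(\tau)=\int_0^\tau P\,d\tau'$. We claim that

$$I(\tau)\ge-\frac{\tau P_*}{21}\qquad\text{for }0\le\tau\le\min(q,\tfrac32).\tag{A3}$$

Put $\mu=\ell(\ell+1)/q$. In this range $P\ge\max(1-\mu\tau,-\frac12)$. This minorant is non-increasing, so $I/\tau$ is at least its mean over $[0,\frac32]$. The mean is positive for $\mu\le1$ and equals $-\frac12+\frac3{4\mu}$ otherwise.

The expansion $P_*=\sum_k\binom\ell k\binom{\ell+k}kq^{-k}$ gives $P_*\ge1+\mu+\mu^2/6\ge2\mu-\frac12$. Equation (A3) then follows from $2\mu+\frac{63}{4\mu}\ge\sqrt{126}>11$.

**The case $q<T$.** We split $J$ at $\tau=q$. On $[0,q]$ we have $I(q)=0$ and $-\alpha'\le1$. Integration by parts, Eq. (A3) and the convexity of $\beta$ give

$$\int_0^q(\alpha P+\beta P_*)\,d\tau\ge qP_*\left[\beta(q/2)-\frac q{42}\right]=qP_*\left[\frac2{3(q+2)}-\frac q{42}\right]>0,$$

since $q<\frac32$.

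On $[q,T]$ the integrand itself is positive. Let $\zeta=-z\ge1$ and $\hat\beta=(q+1-\tau)\beta>0$. All zeros of the even polynomial $P_\ell$ lie in $(-1,1)$, so $P_\ell(y)/y^2$ increases for $y\ge1$. For either ordering of $\zeta$ and $z_0$, this implies

$$\frac{P_*-P}{z_0-\zeta}\ge\frac{z_0+\zeta}{\zeta^2}\,P,\qquad\text{that is,}\qquad\beta(P_*-P)\ge\frac{4(1+\tau)\hat\beta P}{(2\tau-q)^2}.$$

Moreover, $\alpha+\beta$ increases with $\sigma$ for $\sigma\ge2\tau$, so Eq. (A2) gives $\alpha+\beta\ge-3\hat\beta/(2\tau-q)$. Adding the two estimates,

$$\alpha P+\beta P_*\ge\hat\beta P\,\frac{4-2\tau+3q}{(2\tau-q)^2}>0 .$$

**The case $q\ge T$.** Integration by parts and Eq. (A2) give

$$\frac JT=(2q+3-T)\beta(T)\,Y+\frac1T\int_0^T(-\alpha')I\,d\tau+\frac{P_*}T\int_0^T\beta\,d\tau,\tag{A4}$$

where

$$Y=\frac{I(T)}{T(q-\sigma)}=-\frac{\bar P}\sigma$$

and $\bar P$ is the mean of $P_\ell$ between $0$ and $1-\sigma/q\in[-1,1)$. In particular, there is no singularity at $q=\sigma$.

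Let $\epsilon=(1+T)/(q+2)$. By Eq. (A3), the second term of Eq. (A4) is at least

$$-\frac{T|\alpha'(T)|}{42}P_*=-\frac{T}{1+T}\,\frac{\beta(T)P_*}{21(1-\epsilon^2)}\ge-\frac{\beta(T)P_*}{35(1-\epsilon^2)} .$$

The third term is at least $P_*\beta(T/2)$. Here $\beta(T/2)/\beta(T)=\omega^2(1-\epsilon^2)/(1-\omega^2\epsilon^2)$, with $\omega=(1+T/2)/(1+T)\ge0.7$. Hence

$$\frac J{T\beta(T)P_*}\ge\frac{0.49(1-\epsilon^2)}{1-0.49\epsilon^2}-\frac1{35(1-\epsilon^2)}-E,\qquad E=-\frac{(2q+3-T)Y}{P_*}.\tag{A5}$$

It remains to bound $E$. For $\ell=2$ we have $\bar P\le0$, so $E\le0$.

For $\ell\ge4$ we have $Y\ge-1/\sigma$, and also $Y\ge-1/[2(q-\sigma)]$ if $q>\sigma$. Using the first for $\sigma\ge2q/3$ and the second otherwise gives $Y\ge-3/(2q)$. Since $P_*\ge P_4(z_0)$,

$$E\le\frac{3(2q+3)}{2\,(q+20+90/q+140/q^2+70/q^3)} .$$

This bound increases on $(0,\frac92]$. It is below 0.19 at $q=3$ and below 0.35 at $q=\frac92$. For $q\ge\frac92$, Eq. (A3) gives instead $E\le(2q+3-T)/[21(q-2T)]\le\frac13$.

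The first two terms of Eq. (A5) decrease with $\epsilon$, which leaves two ranges to check:

- For $T\le q\le3$ we have $\epsilon\le\frac57$, and the right-hand side exceeds $0.32-0.059-0.19>0$.
- For $q\ge3$ we have $\epsilon\le\frac12$, and it exceeds $0.418-0.039-0.35>0$.

This proves Eq. (11).

## Appendix B: The functions $b(L)$ and $C(L)$

The weight (13) satisfies $\int w\,ds/(s-4+a)=4/(\sqrt a+\sqrt{a+L})^2$ for $a\ge0$. Insert

$$\frac{\ln(s-3)}{s-4}=\int_1^\infty\frac{da}{a\,(s-4+a)}$$

and substitute $y=\sqrt{1+L/a}$. The average of this function becomes $\frac8L\int_1^ry\,dy/(y+1)^2$, which yields Eq. (17).

For the last integral of Eq. (15), which we call $C_0$, put $p=1-\eta^2$ and $n=L\nu/4$. Since $\nu$ is positive and decreasing, $0<n\le L\nu_0/4<1$. Then

$$C_0=\frac{256}{\sqrt L}\int_0^1d\eta\,\sqrt x\,(p+d),\qquad2d=\sqrt{(1-n)^2+4np}-(1-n).\tag{B1}$$

The quantity $d$ solves $d\,(1-n+d)=np$, and $d\le n$ because $p\le1$. It follows first that $d\ge np$, and then that

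$$d\le\frac{np}{1-n\eta^2}=\frac{pL/4}{1/\nu-(x-4)/4}.\tag{B2}$$

With $f=\frac43+\frac L4\le\frac73$, one has

$$\frac1\nu=x-\frac43-2f+\frac{6f^2}{x-\frac43+3f}.$$

This function is convex, and its slope at $x=4$ is at least $\frac{547}{841}$. Since $\nu_0\ge\frac58$, we have $\frac{547}{841}>\frac{13}{20}\ge\frac14+\frac1{4\nu_0}$. Therefore $1/\nu-(x-4)/4\ge x/(4\nu_0)$, and

$$C_0\le\frac{256}{\sqrt L}\int_0^1d\eta\,(1-\eta^2)\left[\sqrt{4+L\eta^2}+\frac{L\nu_0}{\sqrt{4+L\eta^2}}\right].\tag{B3}$$

The integral is elementary and equals $C(L)$ of Eq. (18).
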